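\documentclass[aps,manuscript]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bn}{\bar{\nabla}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large On Anomaly Mediation and Exact Mass Splittings}

\vspace{0.5cm}
\textbf{Abstract}
\end{center}

The Kaplunovsky-Louis (KL), anomaly mediated and Dine-Seiberg (DS) formulae give Lagrangian parameters for weakly coupled gauginos and scalars. Here two formulae are derived for physical masses. They apply to any isolated massive supermultiplet in a supergravity background, of any spin, elementary or composite, and they are exact in the non-gravitational couplings. The first gives the splitting of the multiplet at first order in supersymmetry breaking and the second gives its supertrace at second order. The only input is the moduli dependence of the supersymmetric mass. It follows that anomaly mediation splits every isolated multiplet of a gapped sequestered sector by the same amount, with zero supertrace in each multiplet, and that a small gluino mass does the same in super Yang-Mills theory. The formulae also give an exact version of the DS effect, and they turn the choice between competing expressions for the gaugino and slepton masses into a question about the spectrum.

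\newpage

\section{Introduction}

In the usual picture supersymmetry (SUSY) is broken by the F-terms of hidden sector fields, and a theory of mediation has to say how the visible multiplets are split as a result. Direct couplings to the hidden sector, or to messengers, give model dependent answers. Anomaly mediated SUSY breaking (AMSB) \cite{RS,GLMR,PR} is the contribution that survives when all such couplings are removed. It was first obtained from the F-term of the Weyl compensator. This is a gauge dependent quantity, and the status of the effect has been debated for that reason.

In particular de Alwis \cite{dA1,dA2} examined the one-loop gaugino mass, which in his normalization is
\begin{equation}
\frac{m_a}{g_a^2}=\Re\Big[F^i\partial_if_a-\frac{1}{8\pi^2}\Big(\epsilon\,b_am_{3/2}+c_aF^iK_i+2\sum_rT_a(r)F^i\partial_i\ln Z_r\Big)\Big],\label{eq:old}
\end{equation}
with $b_a=3T(G_a)-\sum_rT_a(r)$ and $c_a=T(G_a)-\sum_rT_a(r)$. He argued from the work of Kaplunovsky and Louis (KL) \cite{KL} that $\epsilon=0$, whereas Bagger, Moroi and Poppitz \cite{BMP} have $\epsilon=1$. He also proposed to replace the AMSB scalar masses by the Higgs phase effect of Dine and Seiberg (DS) \cite{DS}. He concluded that this effect can be present when AMSB vanishes, and that it gives positive squared slepton masses.

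Later work has supported the standard formulae. Sanford and Shirman \cite{SS} interpolated between the compensator and DS calculations. D'Eramo, Thaler and Thomas \cite{DTT1,DTT2} identified the Weyl invariant order parameter, and obtained all-orders soft terms for gauginos and chiral multiplets from an ansatz for the 1PI action. Harigaya and Ibe \cite{HI} found $\epsilon=1$ from the path integral measure, and Dine and Draper \cite{DD} found it from local effective theories. These results concern fields of spin at most one that appear in a Lagrangian. The same is true of analytic continuation into superspace \cite{GR,AGLR} and of its applications to the light fields of strongly coupled theories \cite{AR,LR,OS,IMS}. They do not determine the splittings of a bound state whose mass is comparable to its inverse size. For such a state higher derivative operators, and operators with superderivatives on the spurions, are not suppressed.

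In this paper we will compute physical splittings without using an effective Lagrangian for the particle. A massive multiplet of superspin $j$ consists of two particles of spin $j$ and one each of spin $j\pm\frac12$ (only $j+\frac12$ if $j=0$). Let $M_E(\Phi,\bar\Phi)$ be its exact mass in Planck units, as a function of the moduli, when SUSY breaking is switched off. Suppose that the multiplet is separated from the rest of the spectrum. We will show that in a Minkowski vacuum with F-term breaking the two particles of spin $j$ are split, symmetrically about the others, by
\begin{equation}
\Delta M=\big|m_{3/2}+F^i\partial_i\ln M_E^2\big|+O(F^2),\label{eq:main1}
\end{equation}
and that the supertrace over this one multiplet is
\begin{equation}
\Str M^2=(-1)^{2j}(2j+1)\Big(F^i\bar F^{\bar k}\partial_i\partial_{\bar k}\ln M_E^2-m_{3/2}^2\Big)+O(F^3).\label{eq:main2}
\end{equation}
Here $m_{3/2}$ counts as $O(F)$. Gravity and the moduli are treated as backgrounds, and no expansion is made in any other coupling.

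Some special cases are known. For an elementary chiral field at tree level these are the standard $B$-term and soft mass \cite{KL93}. The supertrace formulae of \cite{FGP,CFGV,GGRS,FVP} are tree level sums over all the fields in a Lagrangian. The effective Lagrangians for super Yang-Mills theory studied in \cite{MV,EHS,FGS} give first order splittings for the lowest $j=0$ multiplets, and we will use them as a check. As far as we know the general statements (\ref{eq:main1}) and (\ref{eq:main2}) are new. In spirit they are close to the sum rules of Ferrara and Porrati for magnetic moments of arbitrary spin \cite{FP}.

We first use Weyl invariance to reduce the problem to one in global SUSY, and then solve that problem using the SUSY algebra. Next we apply the result to the gaugino mass, to the DS effect and to the slepton masses. In an appendix we check the formulae in solvable models with $j=0,\frac12,\frac32$, and show that the other mass combinations are not universal at this order.

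\section{Weyl invariance}\label{sec:weyl}

Our starting point is the same as that of \cite{KL,dA1}. With $M_P=1$ the action is
\begin{equation}
S=-3\int d^8z\,\mathbf{E}\,C\bar Ce^{-K/3}+\Big(\int d^6z\,2\mathcal{E}\Big[C^3W+\frac14\Big(f_a-\frac{3c_a}{8\pi^2}\ln C\Big)\mathcal{W}^a\mathcal{W}^a\Big]+h.c.\Big).\label{eq:action}
\end{equation}
A Weyl transformation with chiral parameter $\tau$ sends the compensator $C$ to $e^{-2\tau}C$. The $\ln C$ term cancels the anomaly, so the quantum theory is invariant and its spectrum may be computed in any Weyl gauge.

We separate the fields into backgrounds, namely the supergravity multiplet, $C$ and the moduli $\Phi^i$, and a visible sector which is treated exactly. From now on $K$ and $W$ are the potentials for the backgrounds. We choose $W$ real and positive in the vacuum and set $C|=e^{K/6}$. Then $m_{3/2}=e^{K/2}W$ and $F^i=-e^{K/2}K^{i\bar k}D_{\bar k}\bar W$, and the equation of motion of $C$ reads \cite{dA1}
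\begin{equation}
\frac{F^C}{C}+2\bar R|=m_{3/2}+\frac13F^iK_i,
\end{equation}
where $R$ is the chiral curvature superfield.

In a Minkowski vacuum the metric is flat, and the gravitino and the vector auxiliary field vanish. The only other component of the supergravity multiplet is $R|$. A transformation with $\tau\propto\theta^2$ shifts $R|$ and $F^C$ and leaves the other components unchanged \cite{DTT2,HI}. We use it to set $R|=0$, so that
\begin{equation}
u\equiv\frac{F^C}{C}=m_{3/2}+\frac13F^iK_i.\label{eq:u}
\end{equation}
The geometry is now that of flat superspace. The visible sector has become a globally supersymmetric theory coupled to constant chiral superfields $\Phi^A=(C,\Phi^i)$.

Consider a multiplet of this theory when all the $F^A$ are zero. A constant $\tau$ just rescales lengths and rotates $\theta$, so the mass is proportional to $|C|$. We may therefore write it as
\begin{equation}
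M^2=C\bar Ce^{-K/3}M_E^2(\Phi,\bar\Phi).\label{eq:scaling}
\end{equation}
The prefactor is the squared Planck mass, so $M_E$ is the mass in Planck units.

\section{Mass splittings from the SUSY algebra}\label{sec:algebra}

Consider any globally supersymmetric theory with constant chiral backgrounds $\Phi^A$. We make two assumptions.
\begin{itemize}
\item[(i)] The regularized theory is invariant when the dynamical fields and the backgrounds are transformed together.
\item[(ii)] For $F^A=0$, and $\Phi^A$ near its vacuum value, SUSY is unbroken and there is a level of mass $M(\Phi,\bar\Phi)>0$ and finite multiplicity. It is separated by a gap from the other zero momentum states with the same conserved charges, and its states depend smoothly on the backgrounds.
\end{itemize}
The expansion in $F$ is useful when the splittings are small compared with this gap.

It is enough to have one background superfield. Put $\Phi^A=\Phi_0^A+F^A\mathbf{z}$, where $\mathbf{z}$ has components $(z,\psi_\alpha,y)$. The physical point is $z=\psi=0$, $y=1$, and an expansion in $y$ is an expansion in $F^A$. We write $\partial=\partial_z=F^A\partial_A$. On a constant superfield SUSY acts through the mutually anticommuting operators
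\begin{equation}
\begin{aligned}
\delta_1&=\psi_1\partial-y\frac{\partial}{\partial\psi_2},&\qquad\delta_2&=\psi_2\partial+y\frac{\partial}{\partial\psi_1},\\
\bar\delta_1&=\bar\psi_1\bar\partial+\bar y\frac{\partial}{\partial\bar\psi_2},&\bar\delta_2&=\bar\psi_2\bar\partial-\bar y\frac{\partial}{\partial\bar\psi_1}.
\end{aligned}\label{eq:delta}
\end{equation}
The full generator $\bQ_\alpha$ is the sum of $\delta_\alpha$ and the background dependent Noether charge. By (i) two such transformations close on a translation. A translation does nothing to constant backgrounds, so on zero momentum states
\begin{equation}
\{\bQ_\alpha,\bQ_\beta\}=\{\bar\bQ_\alpha,\bar\bQ_\beta\}=0,\qquad\{\bQ_\alpha,\bar\bQ_\beta\}=\delta_{\alpha\beta}H.\label{eq:alg}
\end{equation}
Here $H$ is the full Hamiltonian, including the SUSY breaking terms, measured from the vacuum energy. An explicit example is given in the appendix. Mathematically this structure is a superconnection \cite{Quillen}, and it is related to the supersymmetric Berry connections of \cite{CV,ST}.

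It follows from (\ref{eq:alg}) that the generators commute with $H$. They therefore commute with the projector $\oint\frac{dE}{2\pi i}(E-H)^{-1}$, where the contour surrounds our level. In a smooth basis for the image of this projector we have $\bQ_\alpha=\delta_\alpha+q_\alpha$ and $H=h$, with finite matrices $q_\alpha$ and $h$, and (\ref{eq:alg}) still holds. The eigenvalues of $h$ at $\psi=0$ are the exact masses, so the effects of all virtual states are already included.

We will write $\simeq$ for equality of matrices at $\psi=\bar\psi=y=\bar y=0$. Thus $h\simeq M\cdot1$. Define the graded commutators
\begin{equation}
\nabla_\alpha=[\bQ_\alpha,\,\cdot\,\},\qquad\bn_\alpha=[\bar\bQ_\alpha,\,\cdot\,\},\qquad\nabla^2=\nabla_2\nabla_1,\qquad\bn^2=\bn_1\bn_2 .
\end{equation}
These act on matrices and also on differential operators in the background variables. They annihilate $h$, and their only non-zero anticommutator is
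\begin{equation}
\{\nabla_\alpha,\bn_\beta\}=\delta_{\alpha\beta}[h,\,\cdot\,].\label{eq:nabla}
\end{equation}
We need three simple facts about a matrix $N$. First, $[h,N]\simeq0$. Second, $\nabla_\alpha N\simeq[q_\alpha,N\}$, because the coefficients in (\ref{eq:delta}) vanish at $\psi=y=0$. In particular $N\simeq0$ implies $\nabla_\alpha N\simeq\bn_\alpha N\simeq0$. Third, let $E$ be the sum of a derivative and a matrix. Then $[E,N\}$ is a matrix, and the Jacobi identity gives
\begin{equation}
[E,[N,h]\}\simeq\pm[N,[E,h]\},\label{eq:jacobi}
\end{equation}
with the lower sign when $E$ and $N$ are both odd.

Now let $\theta_\alpha=\bar q_\alpha/M$ and $\bar\theta_\alpha=q_\alpha/M$, evaluated at $\psi=y=0$. These matrices are fermionic creation and annihilation operators, with
\begin{equation}
\{\theta_\alpha,\bar\theta_\beta\}=\frac{\delta_{\alpha\beta}}{M},\qquad\nabla_\alpha\theta_\beta\simeq\bn_\alpha\bar\theta_\beta\simeq\delta_{\alpha\beta},\qquad\nabla_\alpha\bar\theta_\beta\simeq\bn_\alpha\theta_\beta\simeq0.\label{eq:theta}
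\end{equation}
The level is the product of their four dimensional Fock space with the space $V$ of states annihilated by the $\bar\theta_\alpha$. Each multiplet of superspin $j$ contributes a spin $j$ representation to $V$, so
\begin{equation}
n\equiv\Str_V1=\sum(-1)^{2j}(2j+1),
\end{equation}
the sum being over the multiplets in the level.

Any matrix is a unique polynomial in the $\theta$'s and $\bar\theta$'s, with the former on the left. Its coefficients are matrices on $V$, and they graded-commute with the $\theta$'s and $\bar\theta$'s. By (\ref{eq:theta}), $\nabla$ and $\bn$ act on this polynomial as Grassmann derivatives. The only monomial with non-zero supertrace on the Fock space is $\theta_1\theta_2\bar\theta_2\bar\theta_1$, which is $M^{-2}$ times the projector on the doubly occupied state. Its coefficient is extracted by $\nabla^2\bn^2$. Hence
\begin{equation}
\Str N\simeq\frac{1}{M^2}\Str_V\big(\nabla^2\bn^2N\big).\label{eq:trace}
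\end{equation}

It is convenient to improve the derivatives with respect to $y$ and $\bar y$ so that they become chiral and antichiral. The quantities $x_\alpha=\nabla_\alpha\partial_{\bar y}=-\partial_{\bar y}q_\alpha$ are matrices, and they obey $\nabla_\alpha x_\beta+\nabla_\beta x_\alpha=0$. Using this and (\ref{eq:theta}) one checks that
\begin{equation}
\Gamma=\theta_1x_1+\theta_2x_2-\theta_1\theta_2\nabla_2x_1
\end{equation}
satisfies $\nabla_\alpha\Gamma\simeq x_\alpha$. Put $\bar\cA=\partial_{\bar y}-\Gamma$, and define $\cA=\partial_y-\Gamma'$ by the conjugate construction. Then $\nabla_\alpha\bar\cA$ and $\bn_\alpha\cA$ are matrices, and
\begin{equation}
\nabla_\alpha\bar\cA\simeq0,\qquad\bn_\alpha\cA\simeq0.\label{eq:chiral}
\end{equation}
Also (\ref{eq:delta}) gives $[\delta_1,\partial_y]=\partial/\partial\psi_2$ and $\{\delta_2,\partial/\partial\psi_2\}=\partial$, and similarly for the conjugates. Therefore
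\begin{equation}
\cD\equiv\nabla^2\cA=\partial+\text{matrix},\qquad\bar\cD\equiv\bn^2\bar\cA=\bar\partial+\text{matrix}.\label{eq:D}
\end{equation}
This is the relation that ties SUSY breaking to the moduli dependence of $M$.

The first order perturbation is $yO+\bar y\bar O$, where $O=[\cA,h]\simeq\partial_yh$ and $\bar O=[\bar\cA,h]\simeq\partial_{\bar y}h$. From (\ref{eq:chiral}) and (\ref{eq:D}) we have $\bn_\alpha O\simeq0$ and $\nabla^2O=[\cD,h]\simeq\partial M$, together with the conjugate equations. Their general solution is
\begin{equation}
O\simeq\kappa+\theta_\alpha\rho_\alpha+\partial M\,\theta_1\theta_2,\qquad\bar O\simeq\bar\kappa+\bar\theta_\alpha\bar\rho_\alpha+\bar\partial M\,\bar\theta_2\bar\theta_1,\label{eq:O}
\end{equation}
where $\kappa,\bar\kappa$ are even and $\rho_\alpha,\bar\rho_\alpha$ are odd matrices on $V$.

If the level is a single multiplet, all states in $V$ have the same statistics, so $\rho_\alpha=0$. Rotational invariance makes $\kappa$ a number, which shifts the whole multiplet. The operator $\theta_1\theta_2$ annihilates the singly occupied states, which are those of spin $j\pm\frac12$. It connects the empty and doubly occupied states, both of spin $j$, with matrix element $1/M$. These are therefore displaced by $\pm|y\,\partial M|/M$, and their splitting is
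\begin{equation}
\Delta M=|B|+O(F^2),\qquad B\equiv F^A\partial_A\ln M^2.\label{eq:first}
\end{equation}

For the supertrace we can allow any number of multiplets in the level. Let $Y=[\cA,\bar O]$. Commutators of matrices have zero supertrace, so $\Str Y=\partial_y\partial_{\bar y}\Str h$. We evaluate this with (\ref{eq:trace}). By (\ref{eq:chiral}) the terms in which $\bn$ acts on $\cA$ can be dropped. With $G=\bn^2\bar O=[\bar\cD,h]$ the Leibniz rule then gives
\begin{equation}
\nabla^2\bn^2Y\simeq[\cD,G]-\{\nabla_1\cA,\nabla_2G\}+\{\nabla_2\cA,\nabla_1G\}+[\cA,\nabla^2G].\label{eq:leibniz}
\end{equation}
The first term is $\partial\bar\partial M$, since $h\simeq M\cdot1$ for all $z$. In the other terms $\nabla_\alpha G=[\Xi_\alpha,h]$, where $\Xi_\alpha=\nabla_\alpha\bn^2\bar\cA$ is a matrix. Moving $\nabla_\alpha$ to the right with (\ref{eq:nabla}) we find
\begin{equation}
\Xi_1=-\bn_2\bar O+\bn^2\nabla_1\bar\cA\simeq-\bn_2\bar O,\qquad\Xi_2=\bn_1\bar O+\bn^2\nabla_2\bar\cA\simeq\bn_1\bar O.
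\end{equation}
Now apply (\ref{eq:jacobi}). The last term of (\ref{eq:leibniz}) becomes $[\nabla_2\Xi_1,O]$, and this vanishes because $\bar O$ in (\ref{eq:O}) contains no $\theta$. The middle terms become $\{\Xi_2,\nabla_1O\}-\{\Xi_1,\nabla_2O\}$. So
\begin{equation}
\nabla^2\bn^2Y\simeq\partial\bar\partial M+\sum_\alpha\{\bn_\alpha\bar O,\nabla_\alpha O\}.\label{eq:key}
\end{equation}
From (\ref{eq:O}),
\begin{equation}
\begin{aligned}
\nabla_1O&\simeq\rho_1+\partial M\,\theta_2,&\qquad\bn_1\bar O&\simeq\bar\rho_1-\bar\partial M\,\bar\theta_2,\\
\nabla_2O&\simeq\rho_2-\partial M\,\theta_1,&\bn_2\bar O&\simeq\bar\rho_2+\bar\partial M\,\bar\theta_1 .
\end{aligned}
\end{equation}
The sum in (\ref{eq:key}) is thus $\sum_\alpha\{\bar\rho_\alpha,\rho_\alpha\}-2|\partial M|^2/M$, and its first term has zero supertrace on $V$. We also have $\nabla^2\bn^2(O\bar O)\simeq|\partial M|^2$. Equation (\ref{eq:trace}) now gives
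\begin{equation}
\Str Y\simeq\frac{n}{M^2}\Big(\partial\bar\partial M-\frac{2|\partial M|^2}{M}\Big),\qquad\Str O\bar O\simeq\frac{n|\partial M|^2}{M^2},
\end{equation}
and hence
\begin{equation}
\partial_y\partial_{\bar y}\Str h^2\simeq2M\Str Y+2\Str O\bar O\simeq n\,\partial\bar\partial\ln M^2.
\end{equation}
All the unknown matrices have dropped out.

It remains to look at the terms of order $y$ and $y^2$ in $\Str h^2$. They involve the supertraces of $O$, $O^2$ and $[\cA,O]$. The first two matrices are annihilated by $\bn_\alpha$ at $\psi=y=0$. So is the third, since (\ref{eq:jacobi}) gives $\bn_\alpha[\cA,O]\simeq2[\bn_\alpha\cA,O]\simeq0$. By (\ref{eq:trace}) all three supertraces vanish, as do their conjugates. We conclude that
\begin{equation}
\Str M^2=n\,F^A\bar F^{\bar B}\partial_A\partial_{\bar B}\ln M^2+O(F^3).\label{eq:second}
\end{equation}

Finally we return to supergravity and substitute (\ref{eq:u}) and (\ref{eq:scaling}). In $B$ the terms $\pm\frac13F^iK_i$ cancel, and (\ref{eq:first}) becomes (\ref{eq:main1}). In (\ref{eq:second}) the term $\ln C\bar C$ does not contribute, while $-K/3$ contributes $-\frac13K_{i\bar k}F^i\bar F^{\bar k}$. This equals $-m_{3/2}^2$ when the cosmological constant vanishes, which gives (\ref{eq:main2}). Neither formula refers to the compensator or to a renormalization scheme.

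As a first check take an elementary chiral field with metric $Z$ and superpotential mass $\mu$, so that $M_E^2=e^K|\mu|^2/Z^2$ at tree level. The supertrace is twice the squared soft mass, and (\ref{eq:main2}) gives $m^2=m_{3/2}^2-F^i\bar F^{\bar k}\partial_i\partial_{\bar k}\ln Z$, as in \cite{KL93}.

\section{Gaugino masses and confinement}\label{sec:sym}

Suppose that the visible sector is sequestered and has a mass gap. Then $C$ is the only background it sees, and every mass is a constant times $|C|$. For each isolated multiplet we get
\begin{equation}
\Delta M=|u|+O(u^2),\qquad\Str M^2=O(u^3).\label{eq:universal}
\end{equation}
This holds for any spin and however strong the dynamics is. It applies for instance to the stable mesons and baryons of supersymmetric QCD with massive quarks.

Pure super Yang-Mills theory is a sharp test of (\ref{eq:old}). As stressed in \cite{dA2}, it has no Higgs field, so the DS effect cannot supply a missing term. We make the usual assumption that this theory has a mass gap. Here $b=3c=3T(G)$, and by (\ref{eq:action}) the backgrounds enter only through the holomorphic scale
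\begin{equation}
\Lambda=C\,e^{-8\pi^2f(\Phi)/b}.
\end{equation}
The phase of $\Lambda$ can be removed by an anomalous R rotation, so every mass is a pure number times $|\Lambda|$. Thus $B=F^\Lambda/\Lambda$, and at first order
\begin{equation}
\Delta M=\frac{8\pi^2}{b}\Big|F^i\partial_if-\frac{1}{8\pi^2}\big(b\,m_{3/2}+c\,F^iK_i\big)\Big|.\label{eq:sym}
\end{equation}
The quantity between the bars is the bracket in (\ref{eq:old}) with $\epsilon=1$.

Take in particular $F^i\partial_if=F^iK_i=0$. With $\epsilon=0$ the gaugino would be massless and the hadrons would lie in degenerate multiplets. In fact each isolated multiplet is split by $m_{3/2}$. So the Weyl invariant action used in \cite{dA1} itself implies that the KL expression cannot be used as the flat space gaugino mass. This extends the conclusion of \cite{DTT2,HI,DD} to the exact hadron spectrum.

Equation (\ref{eq:sym}) also says something about $SU(N)$ super Yang-Mills theory without gravity. A small gluino mass corresponds to $|F^i\partial_if|=2m_\lambda/g^2$, where $m_\lambda/g^2$ is the renormalization group invariant holomorphic ratio. Every isolated multiplet then has
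\begin{equation}
\Delta M=\frac{16\pi^2}{3N}\frac{m_\lambda}{g^2}+O(m_\lambda^2),\qquad\Str M^2=O(m_\lambda^3).\label{eq:gluino}
\end{equation}
Two consequences are independent of how $m_\lambda$ is normalized, and could be tested on the lattice. The ratio of the splittings of any two such multiplets tends to one as $m_\lambda\to0$. Also in a $j=0$ multiplet the combination $M_{\rm scalar}^2+M_{\rm pseudoscalar}^2-2M_{\rm fermion}^2$ has no term of order $m_\lambda$ or $m_\lambda^2$.

We can compare (\ref{eq:gluino}) with model calculations. The masses obtained from the Veneziano-Yankielowicz Lagrangian in equation (22) of \cite{EHS} have precisely this splitting (there $1/g^2$ is absorbed into $m_\lambda$). The model of \cite{FGS} has two mixed multiplets and depends on constants $\alpha,\gamma,\mu,x$. In its notation, equations (13)--(16) of that paper can be rewritten as
\begin{equation}
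M_\pm=\tfrac92\alpha\gamma\mu\,\big|1\pm\sqrt{1+x}\big|,\qquad\big|M_{\rm scalar}^2-M_{\rm pseudoscalar}^2\big|_\pm=\tfrac32\alpha\gamma\mu\,\tilde m_\lambda\big|1\pm\sqrt{1+x}\big|,
\end{equation}
with $\tilde m_\lambda=32\pi^2m_\lambda/(g^2N)$. On dividing the second expression by $2M_\pm$ all the model parameters cancel. Both multiplets have $\Delta M=\tilde m_\lambda/6$, in agreement with (\ref{eq:gluino}).

\section{The DS effect and models with $F^C=0$}\label{sec:DS}

In the DS situation the sequestered visible sector has a light Higgs direction $X$. Assumption (ii) then requires the fluctuations of the light fields to be cut off in the infrared, in a supersymmetric and Weyl covariant way, as in a Wilsonian action. The constant mode of $X$ becomes one of the backgrounds. The statements of this section include all loop and non-perturbative effects above that cutoff, but not loops of the modes below it.

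The action for $X$ is $\int d^4\theta\,C\bar C\,\Omega(X,\bar X)+(\int d^2\theta\,C^3W_v(X)+h.c.)$. Normalizing $C|=1$ we have
\begin{equation}
F^X=-\frac{u\,\Omega_{\bar X}+\partial_{\bar X}\bar W_v}{\Omega_{X\bar X}}.\label{eq:FX}
\end{equation}
At the orders to which we work, (\ref{eq:first}) and (\ref{eq:second}) become
\begin{equation}
\Delta M=\big|u+F^X\partial_X\ln M^2\big|,\qquad\Str M^2=n\,|F^X|^2\partial_X\partial_{\bar X}\ln M^2.\label{eq:DSgeneral}
\end{equation}
A ``mu'' term enters only through $\partial_XW_v$, just as it would in global SUSY.

Suppose first that $W_v=0$, and that $\Omega$ and $M$ depend on $X$ only through $t=\ln|X|^2$. Denote $t$ derivatives by primes and take $\Omega'>0$. We define an effective vacuum expectation value and an effective coupling by
\begin{equation}
v^2=\Omega',\qquad s=\ln v^2,\qquad g_{\rm eff}=M/v.
\end{equation}
Then $F^X/X=-u/s'$. The potential is $|u|^2(\Omega'/s'-\Omega)$ and its derivative is $|u|^2\Omega'(1/s')'$, so $s''=0$ at a stationary point. Substituting in (\ref{eq:DSgeneral}) we find
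\begin{equation}
\Delta M=|u|\,\Big|\frac{d\ln g_{\rm eff}^2}{d\ln v^2}\Big|,\qquad\Str M^2=n\,|u|^2\,\frac{d^2\ln g_{\rm eff}^2}{(d\ln v^2)^2}.\label{eq:DSexact}
\end{equation}
The first equation holds for any $X$, and the second at a stationary point.

Thus the splitting is given by the beta function of the physical coupling $M/v$, and the supertrace by the derivative of that function. This is the exact form of the DS effect, valid for any spin. For the vector multiplet of a weakly coupled Higgsed $U(1)$, $g_{\rm eff}$ is proportional to $g(v)$ at leading order. We then get $\Delta M=|b\,u|g^2/16\pi^2$, with the coefficient $b$ of the unbroken theory. This is the canonically normalized gaugino mass of \cite{DS}.

Now suppose that $u=0$, as in the no-scale type models of \cite{dA1}. The potential is then $|\partial_XW_v|^2/\Omega_{X\bar X}$, and (\ref{eq:FX}) does not involve $m_{3/2}$. Unless the visible sector breaks global SUSY by itself, $F^X=0$ and there are no splittings.

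The non-zero DS effect found for these models in \cite{dA1} came from taking the F-term of the Higgs field $H$ to be proportional to $D_HW$. This omits the term $K^{H\bar T}D_{\bar T}\bar W$. For $K=-3\ln(T+\bar T-H\bar H/3)$ one has
\begin{equation}
K^{i\bar k}K_{\bar k}=-(T+\bar T-H\bar H/3)\,\delta^i_T ,
\end{equation}
so the part of $F^H$ proportional to $\bar W$ cancels exactly.

\section{DS SUSY breaking and slepton masses}\label{sec:slepton}

The positive slepton mass of \cite{dA1} depends on differentiating the wave function factor $Z$ with respect to the Higgs field at a fixed infrared scale. The opposite sign is obtained if that scale is first identified with the Higgs field. We can use (\ref{eq:first}) to say what each prescription means physically. This last step is an ordinary leading logarithm calculation.

Let the running of $Z$ stop at the mass $M_V$ of the gauge multiplet, and let there be a charged threshold at $M_X\geq M_V$. Write $b'$ and $b$ for the beta function coefficients above and below it, and let $a=g^2/16\pi^2$. Integrating $d\ln Z/d\ln\mu^2=2c_2a$, where $c_2$ is the Casimir of the slepton, gives \cite{GR}
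\begin{equation}
\ln Z=2c_2a\,\ell_V-c_2a^2\big[b'\ell_V^2+(b-b')(\ell_V-\ell_X)^2\big]+\ldots
\end{equation}
Here $\ell_k=\ln(M_k^2/C\bar C\Lambda_{UV}^2)$ is Weyl invariant, and $F^A\partial_A\ell_k=B_k-u$. The soft mass $m^2=-F^A\bar F^{\bar B}\partial_A\partial_{\bar B}\ln Z$ is therefore
\begin{equation}
m^2=c_2a\,\Str M_V^2+2c_2a^2\big[b'\,|B_V-u|^2+(b-b')\,|B_V-B_X|^2\big].\label{eq:slepton}
\end{equation}
We used (\ref{eq:second}) with $n=-2$ for the vector multiplet, and kept each coefficient at its leading order, where the widths of the heavy particles play no role. The first term is the one-loop gauge messenger contribution of \cite{IS}. It is negligible in the two cases that follow.

Holding the infrared scale fixed means that $\ell_V$ is constant, so that $B_V=u$. A flat Higgs direction has $B_X=0$ at leading order. Then (\ref{eq:slepton}) gives $m^2=2c_2a^2(b-b')|u|^2$, which is the positive result of \cite{dA1}. By (\ref{eq:first}) it describes a theory in which the two fermions of the gauge multiplet are split by $|u|$ at tree level. This is what happens if the gauge field has a constant St\"uckelberg mass.

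If instead the same Higgs field gives both masses, then $B_V=B_X=u+F^X/X$ at leading order, and $m^2=2c_2a^2b'|F^X/X|^2$. For an infrared free group this is never positive, with or without a ``mu'' term, in agreement with \cite{PR,SS}. The two prescriptions thus describe theories with different spectra, and the DS Higgs phase is the second one.

\section{Conclusions}

Our results are the following.
\begin{itemize}
\item The first order splitting and the second order supertrace of an isolated massive multiplet are given by (\ref{eq:main1}) and (\ref{eq:main2}). These are relations between physical masses. They hold for any spin, for bound states, and at any strength of the visible sector couplings.
\item In a gapped sequestered sector all such multiplets are split by the same amount, and each has zero supertrace at second order. The same is true in super Yang-Mills theory with a small gluino mass. There the splitting is proportional to the gaugino mass that includes the $b\,m_{3/2}$ term.
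\item The DS effect is a special case of the same formulae, and its exact form is (\ref{eq:DSgeneral}) and (\ref{eq:DSexact}). It contains no term proportional to $m_{3/2}$ when AMSB vanishes, and a single Higgs threshold does not reverse the sign of the slepton masses.
\item The derivation needs a gap. It does not include loops of gravitons or of other fields lighter than the splittings, and we have not extended it to resonances or to D-term breaking.
\end{itemize}

\section*{Appendix}

Let us first exhibit (\ref{eq:alg}) in a simple setting. Take the homogeneous mode $(\phi,\chi_\alpha)$ of a canonical chiral field with superpotential $W(\phi,z)$. With $\{\chi_\alpha,\chi_\beta^\dagger\}=\delta_{\alpha\beta}$ and $\varepsilon_{12}=1$ the generators are
\begin{equation}
\begin{aligned}
\bQ_\alpha&=\delta_\alpha+\chi_\alpha\partial_\phi+\varepsilon_{\alpha\beta}\big(\chi_\beta^\dagger\bar W_{\bar\phi}-\bar\psi_\beta\bar W_{\bar z}\big),\\
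\bar\bQ_\alpha&=\bar\delta_\alpha-\chi_\alpha^\dagger\partial_{\bar\phi}+\varepsilon_{\alpha\beta}\big(\chi_\beta W_\phi+\psi_\beta W_z\big).
\end{aligned}
\end{equation}
They obey (\ref{eq:alg}), and at $\psi=0$
\begin{equation}
H=-\partial_\phi\partial_{\bar\phi}+|W_\phi|^2+\big(W_{\phi\phi}\chi_1\chi_2-yW_z+h.c.\big).
\end{equation}
This confirms that $y$ is the conventionally normalized F-term. We now check the mass formulae in three models whose tree level spectra can be found directly.

For $j=0$ take $W=\frac12z\phi_1^2+\mu\phi_1\phi_2$, with $z=r$, $\mu$ and $y$ real and positive. Put $w=\sqrt{r^2+4\mu^2}$. The fermion masses are $M_\pm=(w\pm r)/2$, and the scalars have
\begin{equation}
m^2=\mu^2+\tfrac12(r^2+\eta y)\pm\tfrac12\sqrt{(r^2+\eta y)^2+4\mu^2r^2},\qquad\eta=\pm1.
\end{equation}
Expanding in $y$ gives $\Delta M_\pm=y/w$ and $\Str M_\pm^2=\pm2\mu^2y^2/(rw^3)$. On the other hand $\ln M_\pm^2=\ln\mu^2\pm2\,{\rm arcsinh}(|z|/2\mu)$. This has $|\partial\ln M_\pm^2|=1/w$ and $\partial\bar\partial\ln M_\pm^2=\pm2\mu^2/(rw^3)$, as required. The usual sum rule \cite{FGP} says only that the two supertraces add up to zero.

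For $j=\frac12$ take an abelian vector superfield with coupling function $f(z)$ and mass term $\int d^4\theta\,\sigma(z,\bar z)V^2$, so that $M^2=\sigma/\Re f$. Define
\begin{equation}
B_\sigma=y\,\partial\ln\sigma,\qquad B_g=-y\,\partial\ln\Re f,\qquad L_\sigma=|y|^2\partial\bar\partial\ln\sigma.
\end{equation}
After eliminating the auxiliary fields the vector has squared mass $M^2$. The scalar mass and the fermion mass matrix are
\begin{equation}
m_0^2=M^2+2|B_\sigma|^2-2L_\sigma,\qquad m_{1/2}=\begin{pmatrix}-B_g&M\\M&-\bar B_\sigma\end{pmatrix}.\label{eq:vector}
\end{equation}
At first order the fermions are split by $|B_g+B_\sigma|=|y\,\partial\ln M^2|$. The supertrace is $-2(L_\sigma+|B_g|^2)=-2|y|^2\partial\bar\partial\ln M^2$, which is (\ref{eq:second}) with $n=-2$.

For $j=\frac32$ take a Kaluza-Klein graviton multiplet of five dimensional supergravity on an interval, with a small Scherk-Schwarz twist \cite{SchSch}. In four dimensional terms this is the no-scale model $K=-3\ln(T+\bar T)$ with constant $W$ \cite{MP}. It has $F^T=(T+\bar T)m_{3/2}$ and $M_E^2\propto(T+\bar T)^{-3}$. Equations (\ref{eq:main1}) and (\ref{eq:main2}) give
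\begin{equation}
\Delta M=|1-3|\,m_{3/2}=2m_{3/2},\qquad\Str M^2=-4(3-1)m_{3/2}^2=-8m_{3/2}^2.
\end{equation}
The known spectrum has eight bosonic states of mass $M$, and two gravitini with four states each and masses $M\pm m_{3/2}$. It reproduces both values.

Finally, no further relation of this kind holds through second order. A multiplet has at most four masses. They can be traded for the mean mass, $\Delta M$, the supertrace and the difference between the spins $j\pm\frac12$. For a massive chiral field $\phi$, adding $\bar z\phi^2+h.c.$ to the Kaehler potential changes the mean mass at first order. Adding $z\bar z\phi^2+h.c.$ changes $\Delta M$ at second order. Neither term changes $M(z,\bar z)$. In the vector model the choice $\sigma\propto\Re f$ makes $M$ constant, while (\ref{eq:vector}) gives $m_0^2-M^2=4|B_g|^2$, which is arbitrary. So these remaining quantities are not determined by the supersymmetric mass.

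\end{document}
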